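\documentclass{amsart}
\usepackage[in]{fullpage}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newcommand{\F}{\mathbb{F}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\coop}{\calO^{\text{\upshape !`}}}
\DeclareMathOperator{\Com}{Com}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\sgn}{sgn}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Regular parametrized one-relation operads without computer algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A parametrized one-relation operad, in the sense of Loday, has one binary
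generator and one relation, which expresses $(a_1a_2)a_3$ through right-normed
products. It is regular if all its components are regular representations of the
symmetric groups. Bremner and Dotsenko proved by computer algebra that, over an
algebraically closed field of characteristic zero, there are five such operads up
to isomorphism: the left-nilpotent, associative, Leibniz, Zinbiel and Poisson
operads. We give a short proof that can be checked by hand. It uses Koszul duality
and the operators of multiplication by a single element. The same argument
classifies all quadratic operads on one binary operation that are regular in
arities three and four; just one further operad appears.
\end{abstract}

\maketitle

\section{Introduction}

Loday proposed to study the identities that move parentheses to the right, as
associativity does, but are allowed to permute the factors while doing so.

\begin{definition}
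A \emph{parametrized one-relation operad} is an operad generated by one bilinear
operation with no symmetry, subject to one relation
\begin{equation}\label{LR}\tag{LR}
(a_1a_2)a_3=\sum_{\sigma\in S_3}\lambda_\sigma\,
a_{\sigma(1)}(a_{\sigma(2)}a_{\sigma(3)}),\qquad \lambda_\sigma\in\F .
\end{equation}
An operad $\calO$ is \emph{regular} if $\calO(n)\cong\F S_n$ as an $S_n$-module for
all $n\ge1$.
\end{definition}

\begin{example}\label{ex:five}
The following operads of this kind are known to be regular, see \cite{BD,LV}:
\begin{itemize}
\item the left-nilpotent operad, $(ab)c=0$;
\item the associative operad, $(ab)c=a(bc)$;
\item the Leibniz operad, $(ab)c=a(bc)-b(ac)$;
\item the Zinbiel operad, $(ab)c=a(bc)+a(cb)$;
\item the Poisson operad, generated by the sum of its product and its bracket
\cite{MR}.
\end{itemize}
\end{example}

The purpose of this paper is to give a new proof of the following result of Bremner
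and Dotsenko \cite{BD}.

\begin{maintheorem}
Let $\F$ be an algebraically closed field of characteristic zero. Every regular
parametrized one-relation operad over $\F$ is isomorphic to one of the five operads
of Example~\ref{ex:five}.
\end{maintheorem}

The proof in \cite{BD}, the only one we know of, starts from the $120\times120$
matrix of consequences of \eqref{LR} in arity four. It splits this matrix according
to the irreducible representations of $S_4$, and computes by machine Gr\"obner bases
of determinantal ideals in six variables and of their radicals. Some of these bases
have dozens of elements and coefficients with ten or more digits. No result of
\cite{BD} is used below.

Our calculations take place in a space of dimension four. Consider the associative
algebra $U$ generated by the operators of multiplication by elements of the free
algebra on one generator $a$. Regularity says that its component of degree three has
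dimension four. The substitution $a\mapsto a^2$ defines a derivation of $U$. If no
nonzero operator of degree one has square zero, then, through degree three, $U$ is an
algebra with two generators and one quadratic relation, and this relation has to be
preserved by the derivation. That leaves very few possibilities: the relation is
commutativity for the associative and Poisson operads, the relation of the Jordan
plane for the Zinbiel operad, and a monomial for the Leibniz operad. If this argument
applies neither to the operad nor to its Koszul dual, the relations are so restricted
that a direct inspection leaves only the left-nilpotent operad.

The shape of \eqref{LR} is used only at the very end, and we in fact classify all
quadratic operads on one binary operation that are regular in arities three and four
(Theorem~\ref{th:main}). There is one more of them. It is generated by a commutative
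associative product and a Lie bracket with $[a\cdot b,c]=0$. This is the trivial
distributive law between $\Com$ and $\Lie$, see \cite[\S8.6]{LV} and \cite{BD2}; we
call it the \emph{trivial Poisson operad}.

Several ingredients come from earlier work. Splitting a product into its symmetric
and antisymmetric parts is the polarization of Livernet and Loday, developed by Markl
and Remm \cite{MR}. Rescaling the antisymmetric part is the change of generator that
is used in \cite{BD} to identify isomorphic operads, and the idea of looking at arity
four one representation at a time is also taken from there. That the class
\eqref{LR} is closed under Koszul duality is due to Livernet and Loday, see
\cite[\S7.6]{LV}. The algebra $U$ is the classical universal multiplication envelope
\cite{J}. In \S\ref{sec:R} we use a very simple case of Seidenberg's theorem on
derivations and associated primes \cite{S}, which we prove on the spot. The operads
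obtained in \S\ref{sec:y} are those found, by computer and under a different
hypothesis, in \cite{BD2}.

\subsubsection*{Outline of this paper}
Section~\ref{sec:prelim} describes the relations of our operads and their Koszul
duals. Section~\ref{sec:U} introduces the algebra $U$ and divides the operads into
nondegenerate and degenerate ones. These are treated in Sections~\ref{sec:nondeg}
and~\ref{sec:deg}, and Section~\ref{sec:class} deduces the classification.

\section{Preliminaries on quadratic operads}\label{sec:prelim}

Throughout, $\F$ is a field of characteristic zero in which every element is a square.
Let $\calT$ be the free operad on one binary operation with no symmetry. We call a
quadratic operad $\calO=\calT/(\calR)$, where $\calR\subset\calT(3)$,
\emph{$4$-regular} if $\calO(3)\cong\F S_3$ and $\calO(4)\cong\F S_4$. From now on,
$\calO$ denotes a $4$-regular operad.

\subsubsection*{Polarization}
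The plane $W=\calT(2)$ has a basis $L(a,b)=ab$, $R(a,b)=ba$, and a second basis
\[
x(a,b)=a\cdot b=\tfrac12(ab+ba),\qquad y(a,b)=[a,b]=\tfrac12(ab-ba),
\]
so that $L=x+y$ and $R=x-y$. We put $\bar w(a,b)=w(b,a)$, and write $u\wedge v$ for
the determinant of $u,v\in W$ in the basis $x,y$. We identify $\calT(3)$ with
$W\otimes W\otimes\F^3$ by
\[
w\otimes z\otimes(\alpha,\beta,\gamma)
=\alpha\, w(a,z(b,c))+\beta\, w(b,z(c,a))+\gamma\, w(c,z(a,b)).
\]

\begin{lemma}\label{lem:data}
There are nonzero $t,s\in W$, unique up to scalars, and a unique plane
$\Sigma\subset W\oplus W$ such that $\calR$ is spanned by the following elements,
where $(u,v)\in\Sigma$:
\begin{align}
&t\otimes x\otimes(1,1,1),\label{T}\\
&s\otimes y\otimes(1,1,1),\label{A}\\
&u\otimes x\otimes(1,1,-2)-3\,v\otimes y\otimes(1,-1,0),\label{S+}\\
&u\otimes x\otimes(1,-1,0)+v\otimes y\otimes(1,1,-2).\label{S-}
\end{align}
\end{lemma}

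\begin{proof}
Since $\calT(3)\cong(\F S_3)^2$, we have $\calR\cong\F S_3$. So $\calR$ is the sum of
one trivial, one sign and two standard modules. As $t$ and $s$ range over $W$, the
elements \eqref{T} and \eqref{A} are all the invariants and anti-invariants of
$\calT(3)$. The element \eqref{S+} is fixed by the transposition of $a$ and $b$, and
its three cyclic shifts add up to zero. The difference of the two nontrivial shifts is
three times \eqref{S-}. Hence, for $(u,v)\ne0$, the elements \eqref{S+} and \eqref{S-}
span a standard module. Every standard submodule arises in this way, because the
standard module has multiplicity $4=\dim(W\oplus W)$ in $\calT(3)$.
\end{proof}

We call $(t,s,\Sigma)$ the \emph{data} of $\calO$. For $\lambda\ne0$ the operation
$x+\lambda y$ also generates $\calO$. Choosing it as the generator replaces $y$ by
$\lambda y$; we call this \emph{rescaling}. After rescaling we may assume that $t$ is
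one of $x$, $y$, $R$.

\subsubsection*{Koszul duality}
We use the following standard facts \cite{GK}, \cite[\S\S7.2, 7.3, 7.6]{LV}. The Koszul
dual operad is $\calO^!=\calT/(\calR^\perp)$. Here the twelve monomials of $\calT(3)$
are pairwise orthogonal, and $(a_ia_j)a_k$ and $a_i(a_ja_k)$ have squares $\sgn(ijk)$
and $-\sgn(ijk)$. We have $(\calO^!)^!\cong\calO$. Up to tensoring with the sign
representation, $\calO^!(n)$ is dual to the component $\coop(n)$ of the Koszul dual
cooperad.

\begin{lemma}\label{lem:dual}
The operad $\calO^!$ is $4$-regular. With the opposite product as its generator, its
data are $(s,t,\Sigma^\perp)$, where
\[
\Sigma^\perp=\{(u_1,v_1)\;:\; u\wedge v_1+v\wedge u_1=0
\text{ for all }(u,v)\in\Sigma\}.
\]
\end{lemma}

\begin{proof}
When the product in the second argument is replaced by its opposite, the pairing on
$W\otimes W\otimes\F^3$ becomes a nonzero multiple of the tensor product of $\wedge$,
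$\wedge$ and the dot product. Among the four types of elements in
Lemma~\ref{lem:data}, only \eqref{T} with \eqref{A} and \eqref{S+} with \eqref{S-}
can pair nontrivially. Up to nonzero constants, they give $t\wedge s_1$ and
$u\wedge v_1+v\wedge u_1$. This gives the data, and shows that $\calO^!(3)$ is regular.

Let $K$ be the space of trees with four leaves, one ternary vertex labelled by $\calR$
and one binary vertex labelled by $W$. The cobar construction of $\coop$ gives in arity
four the sequence
\[
0\to\coop(4)\to K\to\calT(4)\to\calO(4)\to0 ,
\]
which is exact whether or not $\calO$ is Koszul. Indeed, the image of $K$ is the
arity four part of the ideal $(\calR)$. An element of $K$ is a combination of labelled
binary trees in which one of the two internal edges is marked, and the map to
$\calT(4)$ forgets the mark. Its kernel consists of the elements of $K$ that change
sign when the mark is moved to the other edge, and this is the definition of $\coop(4)$.

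The modules $W$ and $\calR$ are regular, and $K$ and $\calT(4)$ each involve five
shapes of planar trees. So both are isomorphic to $(\F S_4)^5$, and therefore
$\coop(4)\cong\calO(4)\cong\F S_4$.
\end{proof}

\section{Multiplication operators}\label{sec:U}

\subsection{The algebra $U$}
Let $A$ be the free $\calO$-algebra on one generator $a$, graded by degree. Let $U$ be
the part of the free $\calO$-algebra on $a,m$ that is linear in $m$, graded by the
degree in $a$. We regard its elements as operators applied to $m$, so that $U$ is an
associative algebra. Since $A_n$ and $U_{n-1}$ are the coinvariants of $S_n$ and
$S_{n-1}$ in $\calO(n)$, we have
\[
\dim A_3=\dim A_4=1,\qquad \dim U_2=3,\qquad \dim U_3=4 .
\]
The space $A_2$ is spanned by $a^2=a\cdot a$, and $t(a,a^2)=0$ by \eqref{T}. So we can
choose a generator $g$ of $A_3$ such that $w(a,a^2)=\phi(w)g$, where the linear form
$\phi$ is given by
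\[
\phi(x)=1,\ \phi(y)=0\quad\text{if }t=y,\qquad\qquad
\phi(x)=-\tau,\ \phi(y)=1\quad\text{if }t=x+\tau y .
\]
For $w\in W$, we denote the operators $w(a,-)$, $w(a^2,-)$ and $w(g,-)$ by
\[
w\in U_1,\qquad w'\in U_2,\qquad w''\in U_3 .
\]
In what follows, products of elements of $W$ are always products of operators. The
space $U_3$ is spanned by $W^3$, $WW'$, $W'W$ and $W''$. The derivation of the free
algebra with $a\mapsto a^2$ and $m\mapsto0$ induces a derivation $D$ of $U$, and
\[
Dw=w',\qquad Dw'=2\phi(x)\,w''.
\]

Put $c=m$ in Lemma~\ref{lem:data}. Substituting $b=a$ in \eqref{T} and \eqref{S+}, and
$b=a^2$ in \eqref{A} and \eqref{S-}, we obtain the four formulas on which the proof
rests. With the notation $\{w,z\}=wz'-w'z$, they are
\begin{align}
\bar t'&=-2tx,\tag{Q1}\label{Q1}\\
\bar u'&=ux-3vy &&\text{for }(u,v)\in\Sigma,\tag{Q2}\label{Q2}\\
\phi(y)\,\bar s''&=-\{s,y\},\tag{C1}\label{C1}\\
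2\phi(y)\,\bar v''&=\{u,x\}+\{v,y\} &&\text{for }(u,v)\in\Sigma.\tag{C2}\label{C2}
\end{align}
The elements \eqref{A} and \eqref{S-} vanish for $b=a$, so \eqref{Q1} and \eqref{Q2}
span all the relations in $U_2$.

\begin{example}\label{ex:table}
The table lists the data of our six operads. The second column is obtained by setting
two variables equal in the defining identities, and it determines $t$ and $\Sigma$.
One finds $s$ by alternating the defining identities.
\[
\begin{array}{lllll}
\toprule
\text{operad}&\text{relations in }U_2&t&s&\text{basis of }\Sigma\\
\midrule
\text{left-nilpotent}&L'=RL=R^2=0&R&R&(R,0),\ (0,R)\\
\text{associative}&x'=x^2+y^2,\ \ y'=2yx=2xy&y&y&(3x,-y),\ (y,x)\\
\text{Poisson}&x'=x^2,\ \ y'=2yx=2xy&y&y&(x,0),\ (y,x)\\
\text{trivial Poisson}&x'=x^2,\ \ y'=yx=0&y&y&(x,0),\ (y,0)\\
\text{Leibniz}&L'=Rx=0,\ \ R'=2xR&R&x+3y&(3x,x),\ (3y,x)\\
\text{Zinbiel}&L'=RL=2Lx,\ \ 2R'=R^2&x+3y&R&(x,0),\ (3y,R)\\
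\bottomrule
\end{array}
\]
By Lemma~\ref{lem:dual}, Koszul duality fixes the first four rows and exchanges the
last two.
\end{example}

\subsection{Operators of square zero}

\begin{lemma}\label{lem:A4}\leavevmode
\begin{itemize}
\item[(i)] If $t=y$, then $\Sigma\not\subset\F y\oplus W$.
\item[(ii)] If $t=x+\tau y$, then $a^2\cdot a^2=2\tau\,t(a,g)$, and the operations $w$
with $w(a,g)=0$ form a line in $W$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Otherwise every term of \eqref{T}--\eqref{S-} contains a bracket, so all
commutative algebras are $\calO$-algebras. Then $a^2\cdot a^2$ and
$a\cdot(a\cdot a^2)$ are linearly independent, contrary to $\dim A_4=1$.

(ii) The formula is \eqref{Q1} applied to $a^2$. It shows that the map
$w\mapsto w(a,g)$ from $W$ to $A_4$ is surjective.
\end{proof}

\begin{definition}
The operad $\calO$ is \emph{degenerate} if $w^2=0$ in $U$ for some nonzero $w\in W$.
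\end{definition}

This property does not depend on the choice of the generating operation. Eliminating
$\bar t'$ from \eqref{Q1} and \eqref{Q2}, we see that the kernel of
$W\otimes W\to U_2$ consists of the elements
\begin{equation}\label{kernel}
\kappa\,tx-vy,\qquad \kappa\in\F,\quad(\kappa t,v)\in\Sigma .
\end{equation}

\begin{lemma}\label{lem:deg}
The operad $\calO$ is degenerate if and only if one of the following holds:
\begin{itemize}
\item[(D1)] $(0,y)\in\Sigma$, in which case $y^2=0$;
\item[(D2)] $t=x+\tau y$ and $(t,-\tau t)\in\Sigma$, in which case $t^2=0$.
\end{itemize}
Moreover, if $\Sigma\subset\F t\oplus W$, then $\calO$ is degenerate.
\end{lemma}

\begin{proof}
If \eqref{kernel} is a nonzero multiple of a tensor $w\otimes w$, then $w\in\F y$ when
$\kappa=0$, and $w\in\F t\setminus\F y$ when $\kappa\ne0$. This gives the first claim.

Suppose that $\Sigma\subset\F t\oplus W$. By Lemma~\ref{lem:A4}(i), we may write
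$t=x+\tau y$. Applying \eqref{kernel} to $a^2$ gives $(\kappa\tau t+v)(a,g)=0$. By
Lemma~\ref{lem:A4}(ii), the linear map $(\kappa t,v)\mapsto\kappa\tau t+v$ sends the
plane $\Sigma$ into a line. So it has a nonzero kernel, which is (D2).
\end{proof}

\section{Nondegenerate operads}\label{sec:nondeg}

In this section $\calO$ is nondegenerate. By Lemma~\ref{lem:deg}, some
$(u,v)\in\Sigma$ has $u\notin\F t$, so \eqref{Q1} and \eqref{Q2} give $W'\subset W^2$.
The intersection $\Sigma\cap(\F t\oplus W)$ is a line. Let it be spanned by
$(\kappa t,p)$, where $\kappa\in\{0,1\}$. The kernel \eqref{kernel} is then spanned by
\[
q=\kappa\,tx-py,
\]
and this tensor is not a multiple of a square. Let $B=T(W)/(q)$, where $T(W)$ is the
tensor algebra. Then $B_2=U_2$.

\subsection{Reduction to one quadratic relation}

\begin{lemma}\label{lem:B}
We have $t\notin\F x$, and the natural map $B_3\to U_3$ is an isomorphism.
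\end{lemma}

\begin{proof}
Suppose that $t=x$, so that $\phi(x)=0$ and $a^2\cdot a^2=0$. Applying \eqref{Q2} to
$a^2$ gives $v(a,g)=0$ for all $(u,v)\in\Sigma$. By Lemma~\ref{lem:A4}(ii), $\Sigma$
contains a nonzero element $(u,0)$. As (D2) fails, $u\notin\F x$ and $p\ne0$. Now
\eqref{Q1} and \eqref{Q2} give $x'=-2x^2$ and $y'=-yx+\lambda x^2$ for some $\lambda$.
Hence
\[
0=Dx'=8x^3,\qquad 0=Dy'=3yx^2-5\lambda x^3,
\]
that is, $Wx^2=0$. Since $pyx=\kappa x^3=0$, the space $W^2x=Wyx$ has dimension at
most one. The map $f\mapsto fy$ from $W\otimes W$ to $U_3$ kills $q$, and it kills
$W\otimes p$ because $Wpy\subset Wx^2$. Also $q\notin W\otimes p$: an equality
$q=z\otimes p$ would force $p\in\F z$, making $q$ a multiple of a square. So $W^2y$ has
dimension at most one. Finally, $\bar s''\in W^3$ by \eqref{C1}. Thus $\dim U_3\le3$, a
contradiction.

Therefore $\phi(x)\ne0$, so $W''\subset D(W^2)\subset W^3$, and $B_3\to U_3$ is
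surjective. A nonzero equality $q\otimes w=z\otimes q$ would make $q$ a multiple of a
square. Hence $\dim B_3=8-2-2=4=\dim U_3$.
\end{proof}

In particular, any four monomials that span $B_3$ form a basis of $U_3$. After
rescaling, $t=y$ or $t=R$.

\subsection{The associative and Poisson operads}\label{sec:y}

\begin{proposition}\label{prop:y}
If $t=y$, then $\calO$ is isomorphic to the associative, the Poisson or the trivial
Poisson operad.
\end{proposition}

\begin{proof}
Here $y'=2yx$ and $\phi(y)=0$, so the left sides of \eqref{C1} and \eqref{C2} vanish.

\smallskip\noindent\emph{Case 1: $\kappa=1$.}
The plane $\Sigma$ has a basis $(y,p)$, $(x,z)$. Write $p=\beta x+\delta y$ and
$z=\alpha x+\gamma y$. Then
\[
yx=py,\qquad y'=2py,\qquad x'=x^2-3zy,
\]
and the monomials $x^iy^{3-i}$ form a basis of $U_3$. These rules give the following
expressions; on the right we record the coefficient of $x^2y$.
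\begin{align*}
\{y,x\}+\{p,y\}&=(p^2-3yz-p')\,y, &&\beta^2-\beta,\\
\{x,y\}&=(2xp-x')\,y, &&2\beta-1,\\
\{y,y\}&=2(yp-py)\,y, &&0,\\
\{x,x\}&=3(zp-xz)\,y, &&3\alpha(\beta-1).
\end{align*}
The first line vanishes by \eqref{C2}, so $\beta\in\{0,1\}$. Then \eqref{C1} forces
$s=y$ and $\{y,y\}=0$. Next, \eqref{C2} for $(x,z)$ gives $\alpha(5\beta-4)=0$. So
$\alpha=0$, and the same relation reduces to $\{x,x\}=3\gamma(yp-xy)y=0$.

If $\beta=0$, the coefficient of $xy^2$ in this relation gives $\gamma=0$. The first
line then equals $-\delta^2y^3$, so $\delta=0$. Thus $\Sigma=W\oplus0$, and $\calO$ is
the trivial Poisson operad.

If $\beta=1$, then $\{y,y\}=2\delta y^3$, so $\delta=0$. The relations in $U_2$ are
$y'=2yx=2xy$ and $x'=x^2-3\gamma y^2$. For $\gamma=0$ this is the Poisson operad. For
$\gamma\ne0$, rescaling by $\sqrt{-3\gamma}$ gives the associative operad.

\smallskip\noindent\emph{Case 2: $\kappa=0$.}
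We show that this cannot happen. As (D1) fails, we may take $p=x+\delta y$. Then
$xy=-\delta y^2$, and the monomials $y^ix^{3-i}$ form a basis of $U_3$. Complete
$(0,p)$ to a basis of $\Sigma$ by $(u,\gamma y)$, where $u=x+\rho y$. Then
$x'=(x+3\rho y)x-3\gamma y^2$, and
\[
\{y,y\}=2y^2p,\qquad
\{u,x\}=\rho\,(3xy-4yx+3\rho y^2)\,x+3\gamma\,(y^2x-uy^2).
\]
By \eqref{C2}, $\{u,x\}+\gamma\{y,y\}=0$. The coefficient of $yx^2$ gives $\rho=0$. What
remains is $5\gamma y^2p=0$, so $\gamma=0$. Now \eqref{C2} for $(0,p)$ reads
$\{p,y\}=\delta^2y^3=0$, so $p=x$. Since $\{x,y\}=0\ne\{y,y\}$, \eqref{C1} gives $s=x$.

Thus $\calO$ is defined by the associativity of $a\cdot b$ and the identities
\[
a\cdot[b,c]=0,\qquad [a,b\cdot c]+[b,c\cdot a]+[c,a\cdot b]=0 .
\]
So $\calO(4)$ is graded by the number of brackets. No relation involves the $15$
monomials with three brackets. The $12$ monomials of the form $[d,[c,a\cdot b]]$ occur
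in only four consequences of the identities, those obtained by bracketing the last
identity with a fourth variable. So the part with two brackets has dimension at least
$8$. The parts with one bracket and with none are nonzero, since $yx^2$ and $x^3$ are
nonzero in $U_3$. Hence $\dim\calO(4)\ge25$, a contradiction.
\end{proof}

\subsection{The Leibniz and Zinbiel operads}\label{sec:R}

Now let $t=R$. Then $\phi(x)=\phi(y)=1$ and $Dw'=2w''$. The image $\tilde q$ of $q$ in
the polynomial ring $\F[x,y]$ is a nonzero quadratic form. Each nontrivial zero of
$\tilde q$ is an algebra homomorphism $\pi\colon B\to\F$, and so defines linear forms on
$W$, $U_2$ and $U_3$.

\begin{lemma}\label{lem:char}
For each such $\pi$ there is $k\in\F$ such that, for all $(u,v)\in\Sigma$,
\begin{align}
k\,\pi(L)&=-2\pi(R)\pi(x),\label{a}\\
k\,\pi(\bar u)&=\pi(u)\pi(x)-3\pi(v)\pi(y),\label{b}\\
k\,\pi(\bar s)&=k\,\pi(\bar v)=0.\label{c}
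\end{align}
\end{lemma}

\begin{proof}
Lift the map $w\mapsto w'$ to a map $W\to W\otimes W$, and extend it to a derivation
$D$ of $T(W)$. Since $Dq$ vanishes in $U_3=B_3$, the induced derivation of $\F[x,y]$
satisfies $\tilde q\mid D\tilde q$. Write $\tilde q=zz_1$ with $z,z_1$ linear and
$\pi(z)=0$. Then $z\mid Dz$. This follows from $z\mid z_1Dz$ if $z_1\notin\F z$, and
from $z^2\mid 2zDz$ otherwise. So $\pi(z')=0$, and hence there is $k$ with
$\pi(w')=k\pi(w)$ for all $w\in W$. It follows that $\pi(w'')=k^2\pi(w)$ and that $\pi$
kills all the elements $\{w_1,w_2\}$. Now apply $\pi$ to \eqref{Q1}, \eqref{Q2},
\eqref{C1} and \eqref{C2}.
\end{proof}

\begin{proposition}\label{prop:R}
If $t=R$, then $\calO$ is isomorphic to the Zinbiel or the Leibniz operad.
\end{proposition}

\begin{proof}
If $\kappa=0$, we can take $\pi(x)=1$ and $\pi(y)=0$. Then $k=-2$ by \eqref{a}, and
$p\in\F y$ by \eqref{c}, which is (D1). So $\kappa=1$, and $\Sigma$ is the graph of a
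linear map $\Gamma\colon W\to W$ with $\Gamma R=p$. Define $\pi_r$ by $\pi_r(x)=r$ and
$\pi_r(y)=1$. The zeros of $\tilde q$ are the multiples of the $\pi_r$ for which $r$ is
a root of
\[
f(X)=X(X-1)-\pi_X(p).
\]
For such a root, \eqref{a} reads $k(r+1)=-2r(r-1)$. So $r\ne-1$, and $k=0$ exactly when
$r\in\{0,1\}$.

\smallskip\noindent\emph{Case 1: some root $r$ is not $0$ or $1$.}
By \eqref{c}, we have $s=x+ry$ and $\Gamma W\subset\F s$. Writing $p=\lambda s$, we get
$f=X(X-1)-\lambda(X+r)$. Hence $\lambda=(r-1)/2$, and the second root is $(1-r)/2$. It
is not $0$ or $1$ either, so it too is the coefficient of $y$ in $s$. Therefore
$r=(1-r)/2$, which gives $r=k=\frac13$ and $p=-\frac13s$. Now \eqref{b} with $u=x$ gives
$\Gamma x=0$, and so $\Gamma y=\frac13s$. We have found
\[
t=x-y,\qquad s=x+\tfrac13y,\qquad \Sigma=\F(x,0)+\F(3y,s).
\]
Taking $-\frac13y$ as the new bracket turns these into the data of the Zinbiel operad.

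\smallskip\noindent\emph{Case 2: both roots lie in $\{0,1\}$.}
If $f=(X-1)^2$, then $p=R$ and $q=R^2$, which is excluded. So $0$ is a root, and
\eqref{b} for $\pi_0$ gives $\Gamma W\subset\F x$.

Suppose that $f=X^2$, so that $p=-x$. Then $yx=xy+x^2$, and the monomials $x^iy^{3-i}$
form a basis of $U_3$. By \eqref{Q1} and \eqref{Q2}, $x'+y'=2xy$ and
$x'=x^2+\alpha xy$ for some $\alpha$. Consequently
\[
Dq=D(Rx+xy)=2x'x-yx'+x'y-2x^3=\alpha\,x^2y+2(\alpha-1)\,x^3\ne0,
\]
a contradiction.

So $1$ is a root as well, and \eqref{b} for $\pi_1$ gives $\Gamma x=\Gamma y=\frac13x$.
This is the plane $\Sigma$ of the Leibniz operad, and it remains to find $s$. We have
$Rx=0$, and the monomials $x^iR^{3-i}$ form a basis of $U_3$. Also $x'=-y'=xR$, and
hence $x''=-y''=x^2R+\frac12xR^2$. For $s=\alpha x+\beta y$, relation \eqref{C1} becomes
\[
0=(\alpha+\beta)\bigl(x^2R+\tfrac12xR^2\bigr)-(\alpha+\beta)\,x^2R+(\alpha-\beta)\,xR^2
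=\tfrac12(3\alpha-\beta)\,xR^2 .
\]
Thus $s=x+3y$, and $\calO$ is the Leibniz operad.
\end{proof}

\section{Degenerate operads}\label{sec:deg}

\begin{proposition}\label{prop:deg}
If both $\calO$ and $\calO^!$ are degenerate, then $\calO$ is isomorphic to the
left-nilpotent operad.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:dual}, condition (D1) for $\calO^!$ means that
$\Sigma\subset\F y\oplus W$, which excludes (D2) for $\calO$. The same holds with the
two operads exchanged. So either both satisfy (D1), or both satisfy (D2).

\smallskip\noindent\emph{Case 1: both satisfy} (D1).
By Lemma~\ref{lem:A4}(i), applied to both operads, $t,s\notin\F y$. The plane $\Sigma$
has a basis $(0,y)$, $(\lambda y,\mu x)$. Applying \eqref{Q2} to $a^2$ for these two
elements gives $y(a,g)=0$ and $\mu\,x(a,g)=0$. So $\mu=0$ by Lemma~\ref{lem:A4}(ii).
With $t=x+\tau y$, the relations in $U_2$ are
\[
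y^2=0,\qquad y'=-yx,\qquad x'=-2x^2-3\tau yx .
\]
By \eqref{C1} and by \eqref{C2} for $(0,y)$, both $\bar s''$ and $y''$ lie in $W^3$. So
$U_3$ is spanned by $x^3$, $x^2y$, $xyx$, $yx^2$ and $yxy$. But $0=D(y^2)=-yxy$, and
\eqref{C2} for $(y,0)$ gives $0=\{y,x\}=-yx^2$. Hence $\dim U_3\le3$, a contradiction.

\smallskip
From now on both operads satisfy (D2). Thus $t=x+\tau y$, $s=x+\sigma y$,
$(t,-\tau t)\in\Sigma$ and $(s,-\sigma s)\in\Sigma^\perp$. The last condition says that
\begin{equation}\label{perp}
v-\sigma u\in\F s\qquad\text{for all }(u,v)\in\Sigma .
\end{equation}
In particular $(\tau+\sigma)t\in\F s$, so $\sigma=\pm\tau$.

\smallskip\noindent\emph{Case 2: $\tau=0$.}
Here $t=s=x$, and $\Sigma$ has a basis $(x,0)$, $(\lambda y,\mu x)$. So $\calR$ is
spanned by three relations with no bracket and three relations with exactly one bracket
in each term. In arity four there are $15$ monomials with three brackets, and no
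relation involves them. There are $45$ monomials with two brackets. They are subject to
at most $3\cdot10$ relations, since a bracket can be composed with a ternary relation in
$6+4$ ways, on the inside or on the outside. Hence $\dim\calO(4)\ge30$, a contradiction.

\smallskip
We may now rescale so that $t=R$. Then $s=R$ or $s=L$, and
\[
(R,R)\in\Sigma,\qquad R^2=0,\qquad L'=-RL,\qquad Dw'=2w''.
\]

\noindent\emph{Case 3: $\Sigma$ contains an element $(L,v)$.}
By \eqref{Q2},
\[
R'=Lx-3vy=\alpha L^2+(1-\alpha)LR+\gamma RL
\]
for some $\alpha,\gamma$. By \eqref{perp}, $\alpha=2$ if $s=R$, and $\gamma=0$ if $s=L$.
So $U_3=W^3$ is spanned by the five words $L^3$, $LRL$, $L^2R$, $RL^2$, $RLR$. In both
cases
\[
0=D(R^2)=\alpha\,(RL^2+L^2R)+(1-\alpha+\gamma)\,RLR
\]
is a nontrivial relation among the last three. A second relation is \eqref{C1}, that is,
$D\bar s'+\{s,L-R\}=0$. Omitting the words that begin or end with $R$, its left side is
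\[
-4L^3+2LRL\quad\text{if }s=R,\qquad\qquad
-\alpha^2L^3-(1+\alpha)LRL\quad\text{if }s=L .
\]
So the two relations are independent, and $\dim U_3\le3$, a contradiction.

\smallskip\noindent\emph{Case 4: $\Sigma\subset\F R\oplus W$.}
By \eqref{perp}, $\Sigma$ has the basis $(R,R)$, $(0,s)$. If $s=R$, these are the data
of the left-nilpotent operad.

Suppose that $s=L$. Then $Ly=0$, that is, $L^2=LR$. Hence $L^3=L^2R=LR^2=0$ and
$LRL=L^3=0$, so $W^3$ is spanned by $RL^2=RLR$. Relations \eqref{C1} and \eqref{C2} for
$(0,L)$ read $R''=-\{L,y\}$ and $2R''=\{L,y\}$. Therefore $R''=0$ and $Ly'=L'y$.
Together with $D(Ly)=0$ this gives $Ly'=0$, so $LR'=LL'\in W^3$. Finally, $RR'=-R'R$ and
$2L''=-R'L-RL'$. Thus $U_3$ is spanned by $RL^2$, $R'L$ and $R'R$, a contradiction.
\end{proof}

\section{Classification theorem}\label{sec:class}

\begin{theorem}\label{th:main}
Let $\F$ be a field of characteristic zero in which every element is a square. Let
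$\calO$ be a quadratic operad generated by one binary operation with no symmetry, such
that $\calO(3)\cong\F S_3$ and $\calO(4)\cong\F S_4$.
\begin{itemize}
\item[(i)] The operad $\calO$ is isomorphic to one of the five operads of
Example~\ref{ex:five} or to the trivial Poisson operad.
\item[(ii)] If $\calO$ is a parametrized one-relation operad, then it is isomorphic to
one of the five operads of Example~\ref{ex:five}.
\end{itemize}
In particular, the Main Theorem holds.
\end{theorem}

\begin{proof}
(i) By Lemma~\ref{lem:dual}, both $\calO$ and $\calO^!$ are $4$-regular. If one of them
is nondegenerate, it is on the list by Lemma~\ref{lem:B} and Propositions~\ref{prop:y}
and~\ref{prop:R}. Then so is the other, because the list is closed under Koszul duality
(Example~\ref{ex:table}). If both are degenerate, Proposition~\ref{prop:deg} applies.

(ii) In the trivial Poisson operad, $w(c,a\cdot b)$ is symmetric in $a,b,c$ for every
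binary operation $w$. This property is preserved by isomorphisms, since they multiply
the commutative operation by a scalar. In an operad defined by \eqref{LR}, the six
right-normed monomials form a basis in arity three, so $c(ab+ba)$ is not symmetric.
\end{proof}

\begin{remark}
The trivial Poisson operad has underlying $\mathbb{S}$-module $\Com\circ\Lie$, like the
Poisson operad, so all six operads are regular. Thus, for the operads considered here,
regularity in arities three and four implies regularity in all arities. For the
relations \eqref{LR} this was established in \cite{BD}. As there, it is obtained here
as a consequence of the classification, and we do not have a direct argument for it.
\end{remark}

\end{document}
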